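\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\bsep}{\beta_{\rm sep}}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{center}
{\Large\bf Short Codes and the Invariants of the Clifford Groups}\\
\vspace{1.5\baselineskip}
Claude. Autonomous unpublished manuscript\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

By a theorem of Runge, the invariants of the real Clifford group $\sC_m$ are
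spanned by the complete weight enumerators of the codes $C\otimes\F_{2^m}$, with
$C$ a binary self-dual code. We show that $C$ may be restricted to direct sums in
which one summand has length $O(4^m m\log m)$ and all the others have length
$O(2^m m\log m)$. The second bound is optimal up to the factor $m\log m$.
Codes of this shorter length already separate the orbits of $\sC_m$, and the
invariant ring is the normalization of the ring generated by their weight
enumerators. For comparison, Noether's bound gives lengths of about $2^{2m^2}$.
The same results hold for doubly-even codes, and there are versions for codes
over $\F_p$. They follow from a general theorem: the orbits of a finite subgroup
$G$ of $GL(d,\Q)$ on $\C^d$ are separated by invariants of degree at most
$3d\log_2(2|G|)$.

\section{Introduction}

In 1970 Gleason \cite{Gle} proved that the weight enumerator of any binary
self-dual code is a polynomial in the weight enumerators of two codes, of lengths
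$2$ and $8$. His theorem has two parts: weight enumerators span the invariant ring
of a finite group, and short codes suffice to generate that ring.

Runge \cite{Run96} extended the first part to every genus $m$. The group is now
the Clifford group $\sC_m\cong 2_+^{1+2m}.O^+(2m,2)$, acting on $2^m$ variables.
Nebe, Rains and Sloane \cite{NRS01} found an elementary proof of Runge's theorem,
and later generalized it to codes over quasi-chain rings \cite{NRS04},
\cite{NRS06}. More recent work treats conjugate invariants \cite{BOZ}, tensor
powers \cite{MG} and explicit expansions of cusp forms \cite{BM}.

The present paper is about the second part. For small $m$ there is detailed
information on the invariant rings (see \cite{Duk}, \cite{NRS01}, \cite{Our},
\cite{Run95}), but for general $m$ the results just mentioned do not say how long
the codes have to be. Noether's bound \cite{Noe} shows that length
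$|\sC_m|=2^{2m^2+O(m)}$ is enough, and its refinement for groups of Lie type in
\cite{HMP} is still a power of the group order. One can do better by noting that
$\sC_m$ permutes a basis of the quadratic forms up to sign. The even power sums
of these forms are multiples of the weight enumerators of the codes $d_N^+$,
which Fujii and Oura \cite{FO} studied in the doubly-even case. Standard arguments
then show that the invariant ring is finite over the subring coming from codes of
length $O(4^m)$, and is generated by codes of length $O(8^m)$.

Our main result, Theorem \ref{main}, lowers these two bounds to $O(2^m m\log m)$
and $O(4^m m\log m)$. It also shows that codes of length $O(2^m m\log m)$ separate
all complex orbits of $\sC_m$, and so determine the invariant ring by
normalization. Codes of length less than $2^{m+1}-2$ give neither finiteness nor
separation. Thus the least length with either property is $2^{m+o(m)}$.
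For generation of the ring itself the result falls short of being sharp: we show
only that the least length lies between $2^m$ and $2^{2m+o(m)}$.

The proof uses the fact that $\sC_m$ is defined over a small number field.
If $G\le GL(d,\Z)$ is finite and $\ell$ is a prime not dividing $|G|$, the
Frobenius map modulo $\ell$ lifts to a polynomial map of $\C^d$ commuting with $G$.
Any $2d+1$ such maps are linearly dependent on a pair of orbits. Reducing the
resulting equations modulo one of the primes shows that all functions on these
orbits are polynomials of degree at most $3d\log_2(2|G|)$ (Theorem \ref{general}).

Some of the ingredients are familiar in other settings. Systems of parameters
that carry the defining representation occur for Weyl groups in Haiman \cite{Hai}.
Interpolation on a generic orbit was used by Blum-Smith and Derksen \cite{BD} to
bound the degrees of generators for fields of invariants. Lemma \ref{count} is an
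inequality of the kind conjectured by Eisenbud, Green and Harris \cite{EGH}, in a
case that reduces to monomial ideals. The degree bound obtained by combining
these ideas seems to be new.

Section 2 collects the known facts that we need, and Section 3 proves the general
bounds. Section 4 applies them to $\sC_m$. The last two sections deal with
doubly-even codes and with odd primes.

\section{The real Clifford group and degrees of invariants}

Let $E(m)\cong 2_+^{1+2m}$ be the $m$-fold tensor power of the group of
$2\times2$ signed permutation matrices, and let $\sC_m$ be its normalizer in
$O(2^m,\R)$. We index the coordinates by $\F_{2^m}\cong\F_2^{\,m}$. By
\cite[Section 2]{NRS01}, the matrices in $\sC_m$ have entries in $\Q[\sqrt2]$, the
group contains $-I$ and the permutation matrices given by $GL(m,2)$, and
\begin{equation}\label{order}
|\sC_m|=2^{m^2+m+2}(2^m-1)\prod_{j=1}^{m-1}(4^j-1)<2^{2m^2+m+2}.
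\end{equation}

For a binary linear code $C$ of length $N$ put $C(m):=C\otimes_{\F_2}\F_{2^m}$ and
\[
\cwe(C(m)):=\sum_{c\in C(m)}x_{c_1}\cdots x_{c_N}\ \in\ \C[x_f\mid f\in\F_{2^m}].
\]
The weight enumerator of a direct sum is the product of the weight enumerators of
the summands. We allow the code of length $0$, whose weight enumerator is $1$.

\begin{theorem}[Runge \cite{Run96}; see {\cite[Theorem 4.9]{NRS01}}]\label{runge}
For $m\ge1$ and $k\ge0$, the polynomials $\cwe(C(m))$ of the binary self-dual codes
$C$ of length $2k$ span the homogeneous invariants of $\sC_m$ of degree $2k$.
\end{theorem}

There are no invariants of odd degree, since $-I\in\sC_m$.

In the rest of this section $G$ is any finite subgroup of $GL(n,\C)$,
$S=\C[x_1,\ldots,x_n]$ and $R=S^G$. Subscripts denote homogeneous components, and
$R^{(b)}$ is the subalgebra of $R$ generated by the invariants of degree at
most $b$.

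\begin{definition}
We write $\sigma(G)$, $\bsep(G)$ and $\beta(G)$ for the least integer $b$ such that,
respectively,
\begin{itemize}
\item the homogeneous invariants of degrees $1,\ldots,b$ have no common zero
other than $0$;
\item $R^{(b)}$ separates the orbits of $G$ on $\C^n$;
\item $R^{(b)}=R$.
\end{itemize}
\end{definition}

Since $R$ separates orbits, $\sigma(G)\le\bsep(G)\le\beta(G)$. The next two lemmas
are standard (cf.\ \cite{DK}). We write $Z(\cdot)$ for the zero set in $\C^n$.

\begin{lemma}\label{regseq}
Let $J\subset S$ be a homogeneous ideal, and let $e_1,\ldots,e_n$ be positive
integers with $\dim Z(J_{e_i})\le n-i$ for all $i$. Then $J_N=S_N$ for
$N>\sum_i(e_i-1)$.
\end{lemma}

\begin{proof}
We choose $f_i\in J_{e_i}$ successively so that $Z(f_1,\ldots,f_i)$ has pure
dimension $n-i$. This is possible because no component of $Z(f_1,\ldots,f_{i-1})$
lies in $Z(J_{e_i})$, so that a general element of $J_{e_i}$ vanishes identically
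on none of them. Then $f_1,\ldots,f_n$ is a regular sequence, and
$S/(f_1,\ldots,f_n)$ has Hilbert series $\prod_i(1+\lambda+\cdots+\lambda^{e_i-1})$.
\end{proof}

\begin{lemma}\label{standard}
\leavevmode
\begin{itemize}
\item[(i)] If an element of $G$ has an eigenvalue of multiplicative order $e$, then
$\sigma(G)\ge e$.
\item[(ii)] $R$ is a finitely generated $R^{(b)}$-module if and only if
$b\ge\sigma(G)$. In that case the module is generated by elements of degree at most
$n(\sigma(G)-1)$. In particular $\beta(G)\le n\sigma(G)$.
\item[(iii)] If $b\ge\bsep(G)$, then $R$ is the normalization of $R^{(b)}$, that is,
its integral closure in its own field of fractions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $gv=\zeta v$ and $f\in R_N$, then $f(v)=\zeta^Nf(v)$. So $f(v)=0$ unless
$e$ divides $N$.

(ii) Let $\mathfrak n$ be the ideal of $R^{(b)}$ spanned by its homogeneous elements
of positive degree. If $R$ is finite over $R^{(b)}$, then $R/\mathfrak nR$ is finite
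dimensional, so every homogeneous invariant of positive degree has a power in
$\mathfrak nR$. Hence $Z(\mathfrak n)=\{0\}$ and $b\ge\sigma(G)$.

Conversely let $b\ge\sigma:=\sigma(G)$ and $J=\mathfrak nS$. Then
$Z(J_\sigma)=\{0\}$, and Lemma \ref{regseq} gives $S_N\subset\mathfrak nS$ for
$N>n(\sigma-1)$. Averaging over $G$ gives $R_N\subset\mathfrak nR$ for these $N$.
The assertion follows by induction on the degree.

(iii) The dominant map $\C^n/G\to\operatorname{Spec}R^{(b)}$ is finite by (ii) and
is injective on closed points. In characteristic $0$ it is therefore birational.
Since $R$ is normal, it is the normalization of $R^{(b)}$.
\end{proof}

\section{Frobenius covariants and interpolation on orbits}

In the first three lemmas of this section, $G$ is a finite subgroup of $GL(d,\Z)$
and $S=\C[x_1,\ldots,x_d]$. A \emph{covariant of degree $e$} is a map
$F:\C^d\to\C^d$ whose components lie in $S_e$ and which satisfies $F(gx)=gF(x)$
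for all $g\in G$.

\begin{definition}
Write $x^{[\ell]}:=(x_1^\ell,\ldots,x_d^\ell)$. For a prime $\ell$ not dividing
$|G|$, the \emph{Frobenius covariant} is
\[
F_\ell(x):=\frac1{|G|}\sum_{g\in G}g^{-1}\bigl((gx)^{[\ell]}\bigr).
\]
\end{definition}

For each such $\ell$ we extend the $\ell$-adic valuation of $\Q$ to $\C$, and denote
the valuation ring by $\sO_\ell$. Its field of fractions is $\C$, and its residue
field $k_\ell$ has characteristic $\ell$.

\begin{lemma}\label{frob}
$F_\ell$ is a covariant of degree $\ell$ with coefficients in $\sO_\ell$, and its
reduction to $k_\ell$ is $x^{[\ell]}$. Moreover $F_\ell(v)\ne0$ for all nonzero
$v\in\C^d$.
\end{lemma}

\begin{proof}
Replacing $g$ by $gh^{-1}$ in the sum gives $F_\ell(hx)=hF_\ell(x)$. Since $g$ has
integer entries, we have the congruence of polynomials
\[
\Bigl(\sum_jg_{ij}x_j\Bigr)^\ell\equiv\sum_jg_{ij}x_j^\ell\pmod\ell .
\]
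So each term of the sum reduces to $x^{[\ell]}$, and $|G|$ is a unit in $\sO_\ell$.
Finally, a nonzero $v$ can be scaled so that its coordinates lie in $\sO_\ell$ and
one of them is $1$. The corresponding coordinate of $F_\ell(v)$ then reduces to $1$.
\end{proof}

Fix two distinct orbits $Gv$ and $Gw$ in $\C^d$ and let $X$ be their union. Let
$\sP_j$ be the space of functions on $X$ given by polynomials of degree at most
$j$, with $\sP_{-1}=0$. The graded ring
\[
A:=\bigoplus_{j\ge0}\sP_j/\sP_{j-1}
\]
is a quotient $S/J$, where $J_j$ consists of the forms of degree $j$ that agree on
$X$ with a polynomial of smaller degree. Every function on $X$ is polynomial, so
\begin{equation}\label{dimA}
2\le\dim A=|X|\le2|G|.
\end{equation}

Let $\rho(X)$ be the largest $j$ with $A_j\ne0$. Then $\sP_{\rho(X)}$ contains all
functions on $X$. Take a polynomial of degree at most $\rho(X)$ that is $1$ on $Gv$
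and $0$ on $Gw$, and average it over $G$. The result is an invariant separating the
two orbits. Hence
\begin{equation}\label{seprho}
\bsep(G)\le\max_X\rho(X).
\end{equation}

\begin{lemma}\label{pigeon}
Among any $2d+1$ covariants of distinct degrees there is one whose components all
lie in $J$.
\end{lemma}

\begin{proof}
The $2d+1$ vectors $(F(v),F(w))\in\C^{2d}$ are linearly dependent. So a nontrivial
linear combination of the covariants vanishes at $v$ and at $w$. This combination
commutes with $G$, and therefore vanishes on all of $X$. Among the covariants
occurring with nonzero coefficient, the one of largest degree thus agrees on $X$
with a polynomial map of smaller degree.
\end{proof}

\begin{lemma}\label{count}
If the components of $F_\ell$ lie in $J$, then
$|X|\ge\ell^{\,\rho(X)/(\ell-1)}$.
\end{lemma}

\begin{proof}
Let $A'$ be the image of $\sO_\ell[x_1,\ldots,x_d]$ in $A$. Each $A'_j$ is a
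finitely generated torsion-free module over a valuation ring, and so is free.
It spans $A_j$ over the field of fractions $\C$, so its rank is $\dim A_j$. Hence
$\bar A:=A'\otimes_{\sO_\ell}k_\ell$ is a graded quotient of
$k_\ell[x_1,\ldots,x_d]$ with the same Hilbert function as $A$. By Lemma
\ref{frob}, $x_i^\ell=0$ in $\bar A$ for all $i$.

Choose a monomial order. The monomials outside the initial ideal of the ideal
defining $\bar A$ form a basis of $\bar A$, and every divisor of a basis monomial
is again a basis monomial. Let $x_1^{a_1}\cdots x_d^{a_d}$ be a basis monomial of
degree $\rho(X)$. Then $a_i\le\ell-1$ for all $i$, and counting its divisors gives
\[
|X|=\dim\bar A\ge\prod_i(1+a_i).
\]
By convexity of the exponential function, $1+a\ge\ell^{\,a/(\ell-1)}$ for
$0\le a\le\ell-1$. The lemma follows.
\end{proof}

\begin{theorem}\label{general}
Let $K\subset\C$ be a number field, let $G$ be a finite subgroup of $GL(n,K)$, and
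put $d=n[K:\Q]$. Then
\[
\bsep(G)\le3d\log_2(2|G|).
\]
\end{theorem}

\begin{proof}
Regard $K^n$ as a rational representation of $G$ of dimension $d$. Its
complexification maps onto $\C^n$, so by Maschke's theorem it contains $\C^n$ as a
subrepresentation. Separating invariants restrict to separating invariants. After
choosing a $G$-stable lattice we may therefore assume that $G\le GL(d,\Z)$. By
\eqref{seprho} it is enough to bound $\rho(X)$.

If $G$ has an element of prime order $q$, its characteristic polynomial is
divisible by the $q$th cyclotomic polynomial, so $q\le d+1$. Thus at most $d$
primes divide $|G|$, and among the first $3d$ primes we can choose $2d$ that do
not. Apply Lemma \ref{pigeon} to their Frobenius covariants together with the
identity map. The components of the identity map do not all lie in $J$, since
$\dim A\ge2$. So $J$ contains the components of some $F_\ell$ with
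$\pi(\ell)\le3d$, where $\pi$ is the prime counting function.

We now use Chebyshev's estimate in the form
\[
\ell^{\,\pi(\ell)}\ge\lcm(1,2,\ldots,\ell)\ge2^{\ell-1}
\]
(for the second inequality see \cite{Far}). With Lemma \ref{count} and
\eqref{dimA} it gives
\[
2|G|\ge\ell^{\,\rho(X)/(\ell-1)}\ge2^{\rho(X)/\pi(\ell)}\ge2^{\rho(X)/(3d)}.
\qedhere
\]
\end{proof}

When $\log|G|$ is small compared with $d$, as it is for the Clifford groups, it
pays to use composite degrees as well.

\begin{theorem}\label{refined}
There are absolute constants $c_0$ and $d_0$ with the following property. If in
Theorem \ref{general} we have $d_0\le d\le|G|\le\exp(d^{1/5})$, then
\[
\bsep(G)\le c_0\,d\,\frac{\log|G|}{\log d}\,\log\log|G|.
\]
\end{theorem}

\begin{proof}
Again we may assume that $G\le GL(d,\Z)$, and we bound $\rho(X)$. Put $Q=|G|$ and
\[
s=\lfloor\sqrt d\rfloor,\qquad
t=\Bigl\lceil\frac{5\log Q}{\log d}\Bigr\rceil,\qquad
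u=\lceil24\,d\log\log Q\rceil .
\]
Throughout, $d$ and hence $Q$ are taken sufficiently large. We claim that
\begin{equation}\label{dims}
\dim Z(J_t)\le s,\qquad\dim Z(J_s)\le t,\qquad Z(J_u)=\{0\}.
\end{equation}

Since $t\le d^{1/4}\le s$, we have
\[
\binom{s+t}{t}\ge\Bigl(\frac{s+t}t\Bigr)^t\ge d^{\,t/4}\ge Q^{5/4}>2Q\ge\dim A.
\]
If $\dim Z(J_j)\ge r+1$, some $r+1$ of the coordinates are algebraically
independent on $Z(J_j)$. The monomials of degree $j$ in these coordinates are then
linearly independent in $A_j$, so $\dim A\ge\binom{j+r}{r}$. Taking $(j,r)=(t,s)$
and $(s,t)$ proves the first two assertions in \eqref{dims}.

For the third we count the integers in $[1,u]$ that are prime to $Q$. If $z$ is
sufficiently large and $u\ge z^2$, at least $u/(3\log z)$ integers in $[1,u]$ have
no prime factor $\le z$. (This follows from the uniform asymptotic formula for
their number, since Buchstab's function is at least $1/2$; see
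\cite[Chapter III.6]{Ten}.) Take $z=(\log Q)^2\le d^{2/5}$. At most $\log_2Q$ primes
divide $Q$, and each of those exceeding $z$ divides at most $u/z$ integers in
$[1,u]$. The number we want is therefore at least
\[
\frac u{6\log\log Q}-\frac{u\log_2Q}{(\log Q)^2}
\ \ge\ \frac u{8\log\log Q}\ \ge\ 2d+1 .
\]
Each such integer $e=\ell_1\cdots\ell_r$, written as a product of primes, is the
degree of the covariant $F_{\ell_1}\circ\cdots\circ F_{\ell_r}$. This covariant
vanishes only at $0$, by Lemma \ref{frob}. By Lemma \ref{pigeon}, $J$ contains the
components of one of these covariants. Since $e\le u$, it follows that
$Z(J_u)=\{0\}$.

By \eqref{dims} we may apply Lemma \ref{regseq} with $e_i=t$ for $d-i\ge s$, with
$e_i=s$ for $t\le d-i<s$, and with $e_i=u$ for $d-i<t$. This gives
\[
\rho(X)\le dt+s^2+tu .
\]
As $t\le6\log Q/\log d$ and $s^2\le d$, the theorem follows.
\end{proof}

\subsection*{Remarks}

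(1) Both factors in Theorem \ref{general} are needed, up to a factor $O(\log d)$.
A cyclic group of prime order $q$ in dimension $d=q-1$ has $\bsep\ge d+1$, by
Lemma \ref{standard}(i). For the alternating group permuting $d\ge2$ variables,
all invariants of degree less than $\binom d2$ are symmetric. So
$\bsep\ge\binom d2$, which has the order of $d\log|G|/\log d$.

(2) By a theorem of Minkowski \cite{Min}, the order of a finite subgroup of
$GL(d,\Q)$ divides $(2d)!$. Theorem \ref{general} and Lemma \ref{standard}(ii)
therefore give $\bsep(G)=O(d^2\log d)$ and $\beta(G)=O(d^3\log d)$ for every such
group. For permutation groups G\"obel \cite{Gob} proved the stronger bound
$\beta(G)\le\max\{d,\binom d2\}$.

\section{Short codes and the invariants of $\sC_m$}

We can now sharpen Theorem \ref{runge}.

\begin{theorem}\label{main}
Let $m\ge1$ and $b=6(2m^2+m+3)\,2^m$.
\begin{itemize}
\item[(i)] For every $k$, the homogeneous invariants of $\sC_m$ of degree $2k$ are
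spanned by the $\cwe(C(m))$ with
\[
C=C_0\oplus C_1\oplus\cdots\oplus C_r\qquad(r\ge0),
\]
where the $C_i$ are binary self-dual codes of total length $2k$, the codes
$C_1,\ldots,C_r$ have length at most $b$, and $C_0$ has length at most $2^mb$.
\item[(ii)] Two points of $\C^{2^m}$ lie in the same orbit of $\sC_m$ if and only
if $\cwe(C(m))$ takes the same value at both, for every binary self-dual code $C$
of length at most $b$. The invariant ring is the normalization of the ring
generated by these weight enumerators.
\end{itemize}
There is an absolute constant $c$ such that for $m\ge2$ both statements also hold
with $b=c\,2^m m\log m$. Both are false if $b<2^{m+1}-2$, whatever bound
independent of $k$ is imposed on the length of $C_0$.
\end{theorem}

\begin{proof}
Let $R$ be the invariant ring of $\sC_m$. By Theorem \ref{runge}, $R^{(b)}$ is
generated by the weight enumerators of the self-dual codes of length at most $b$.
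So it is spanned by the weight enumerators of their direct sums.

Suppose that $b\ge\bsep(\sC_m)$. Then (ii) follows from the definition of $\bsep$
and Lemma \ref{standard}(iii). By Lemma \ref{standard}(ii), $R$ is generated as an
$R^{(b)}$-module by invariants of degree at most $2^mb$. Theorem \ref{runge}
expresses these as linear combinations of weight enumerators of codes $C_0$ of
length at most $2^mb$. Taking homogeneous components gives (i).

Now apply Theorem \ref{general} with $K=\Q[\sqrt2]$ and $d=2^{m+1}$. By
\eqref{order},
\[
\bsep(\sC_m)\le3\cdot2^{m+1}(2m^2+m+3).
\]
For large $m$ the hypotheses of Theorem \ref{refined} hold, with
$\log|\sC_m|/\log d=O(m)$ and $\log\log|\sC_m|=O(\log m)$. Hence
$\bsep(\sC_m)\le c\,2^m m\log m$, and by increasing $c$ we include all $m\ge2$.

Finally, multiplication by a generator of $\F_{2^m}^*$ gives a permutation matrix
$g\in\sC_m$ with a cycle of length $2^m-1$. Then $-g\in\sC_m$ has an eigenvalue of
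order $2(2^m-1)$, so $\sigma(\sC_m)\ge2^{m+1}-2$ by Lemma \ref{standard}(i). For
smaller $b$, the ring $R^{(b)}$ does not separate orbits and $R$ is not a finitely
generated $R^{(b)}$-module. This rules out (ii), and also (i) with any finite list
of codes $C_0$.
\end{proof}

\begin{coro}\label{orders}
For $m\ge2$,
\[
2^{m+1}-2\ \le\ \sigma(\sC_m)\ \le\ \bsep(\sC_m)\ \le\ c\,2^m m\log m .
\]
The genus-$m$ weight enumerator of any binary self-dual code is a polynomial in
those of self-dual codes of length at most $c\,4^m m\log m$.
\end{coro}

\subsection*{Remarks}

(1) The codes $C_1,\ldots,C_r$ in Theorem \ref{main}(i) play the part of primary
invariants, and $C_0$ that of a secondary invariant. The constants are far from
sharp for small $m$: when $m=1$, Gleason's theorem allows $b=8$ and $C_0=0$.

(2) We have not been able to decide whether $C_0$ can also be taken of length
$2^{m+o(m)}$. The extra factor $2^m$ comes from Lemma \ref{standard}(ii), where all
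the parameters are given the same degree. By Lemma \ref{regseq} it would be enough
to show, uniformly in $j$, that the common zeros of the homogeneous invariants of
degrees $1,\ldots,j$ form a variety of dimension at most $2^{m+o(m)}/j$.

\section{The complex Clifford groups and short doubly-even codes}

The complex Clifford group $\sX_m$ is the finite group generated by $\sC_m$ and
$\diag(1,i)\otimes I_{2^{m-1}}$. It is contained in $GL(2^m,\Q[\zeta_8])$, contains
the scalar $\zeta_8=e^{2\pi i/8}$, and has order
\[
2^{2m+3}\,|Sp(2m,2)|<2^{2m^2+3m+3}.
\]
Its homogeneous invariants of degree $N$ are spanned by the $\cwe(C(m))$ of the
doubly-even self-dual codes $C$ of length $N$ (Runge \cite{Run96}; see
\cite[Theorem 6.2]{NRS01}).

\begin{theorem}\label{complex}
Statements (i) and (ii) of Theorem \ref{main} hold for $\sX_m$ and doubly-even
self-dual codes, with
\[
b=12(2m^2+3m+4)\,2^m .
\]
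For $m\ge2$ they also hold with $b=c\,2^m m\log m$, where $c$ is an absolute
constant. They are false if $b<8(2^m-1)$, whatever fixed bound is imposed on the
length of $C_0$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} applies with $K=\Q[\zeta_8]$, $d=2^{m+2}$ and
$\log_2(2|\sX_m|)<2m^2+3m+4$. For the lower bound, replace $-g$ by $\zeta_8g$,
which has an eigenvalue of order $8(2^m-1)$.
\end{proof}

\section{Short codes over $\F_p$ for $p>2$}

Let $p$ be an odd prime, $a=\gcd(p+1,4)$ and $\zeta_t=e^{2\pi i/t}$. Let
\[
\sC_m^{(p)}\cong Z_a\times p_+^{1+2m}.Sp(2m,p)
\]
be the finite subgroup of $GL(p^m,\Q[\zeta_{ap}])$ considered in
\cite[Section 7]{NRS01}. It contains the scalar $\zeta_p$ and the permutation
matrices given by $GL(m,p)$. For a code $C$ over $\F_p$ put
$C(m)=C\otimes_{\F_p}\F_{p^m}$, and define $\cwe(C(m))$ as before. By
\cite[Theorem 7.1]{NRS01}, the homogeneous invariants of $\sC_m^{(p)}$ of degree
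$N$ are spanned by the $\cwe(C(m))$ of the self-dual codes of length $N$ that
contain the all-ones vector.

\begin{theorem}\label{odd}
Statements (i) and (ii) of Theorem \ref{main}, with $p^m$ in place of $2^m$, hold
for $\sC_m^{(p)}$ and self-dual codes over $\F_p$ containing the all-ones vector,
with
\[
b=6(2m^2+3m+3)(p-1)\,p^m\log_2p .
\]
They also hold with $b=c\,p^{m+1}m\log(2m\log p)$, where $c$ is independent of $p$
and $m$. They are false if $b<p(p^m-1)$, whatever fixed bound is imposed on the
length of $C_0$.
\end{theorem}

\begin{proof}
Write $G=\sC_m^{(p)}$. As in the proof of Theorem \ref{main}, it suffices to bound
$\bsep(G)$ from above and $\sigma(G)$ from below. With $K=\Q[\zeta_{ap}]$ we have
\[
(p-1)p^m\le d\le2(p-1)p^m,\qquad 2d\le2|G|<p^{2m^2+3m+3}.
\]
Theorem \ref{general} gives the first value of $b$. Since
$\log|G|=O(m\log d)=O(\log^2d)$, with absolute constants, Theorem \ref{refined}
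applies to all but finitely many pairs $(p,m)$. It gives the second value of $b$,
and the remaining pairs are absorbed in $c$.

If $g$ is the permutation matrix given by multiplication by a generator of
$\F_{p^m}^*$, then $\zeta_pg\in G$ has an eigenvalue of order $p(p^m-1)$. Lemma
\ref{standard}(i) gives the lower bound.
\end{proof}

\end{document}
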